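\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Attraction domains of P\'olya urns with non-linear feedback:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'olya urns with strong non-linear feedback describe markets in which one agent eventually attracts every new customer. Gottfried and Grosskinsky proved for a wide class of feedback functions that, in a large market, the initial shares determine this monopolist with high probability: the simplex of shares splits into polytopes, each of which belongs to one agent. Their proof uses different probabilistic arguments for exponential and for sub-exponential feedback. We prove the theorem in full generality from a single supermartingale inequality that holds for arbitrary feedback. The only information it needs is which of two agents has the larger feedback per customer. The method also gives total monopoly in the exponential case, and it applies to almost linear feedback that the original assumptions exclude.
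\end{abstract}

\section{Introduction}

Someone who chooses a messaging service is likely to pick one that many people already use, and thereby makes it more attractive to the next person. Such increasing returns can lock a market into a single product \cite{Arthur}. In the non-linear P\'olya urn, they are modelled by $A\ge2$ agents with feedback functions $F_1,\ldots,F_A$. Customers arrive one at a time, and an agent $i$ with $X_i$ customers obtains the next one with probability proportional to $F_i(X_i)$. Under sufficiently strong feedback, one agent obtains all but finitely many customers. It is then natural to ask whether the winner can be read off from the market shares once the market is large.

This question has been studied for identical feedback functions in \cite{Drinea,MOS,Oliveira} and for two different powers in \cite{Menshikov}. A general answer is the theorem on attraction domains of Gottfried and Grosskinsky \cite[Theorem 3.5]{GG}, the first of the main results listed in their paper. Our purpose is to give a simpler proof of that theorem. We start from the observation that agent $i$ gains share on agent $j$ in expectation exactly when
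\[
\frac{F_i(X_i)}{X_i}>\frac{F_j(X_j)}{X_j}.
\]
If this inequality holds, even weakly, whenever $X_i/X_j$ lies in some interval, then in a large market the ratio $X_i/X_j$ is unlikely ever to cross the interval downwards. So if the ratio starts above the interval, agent $j$ is unlikely to win. We discard agents in this way until only one is left.

Section \ref{sec: model} fixes the notation, reviews earlier work and explains what is new. In Section \ref{sec: monopoly} we state the theorem, establish one probabilistic and one deterministic ingredient, and combine them.

\section{The non-linear P\'olya urn model}\label{sec: model}

\subsection{Definitions and background}

Let $A\ge2$, $[A]\coloneqq\{1,\ldots,A\}$ and $\N=\{1,2,\ldots\}$. Each agent $i\in[A]$ has a feedback function $F_i\colon\N\to(0,\infty)$. The urn is the Markov chain $(X(n))_{n\ge0}$ on $\N^A$ with
\[
\P\big(X(n+1)=X(n)+e^{(i)}\,\big|\,X(n)\big)=\frac{F_i(X_i(n))}{F_1(X_1(n))+\ldots+F_A(X_A(n))},
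\]
where $e^{(i)}$ is the $i$-th unit vector. As in \cite{GG}, values of $F_i$ at non-integer arguments refer to a fixed positive extension to $(0,\infty)$. We only need this extension to be continuous. We write
\[
L_i(u)\coloneqq\frac{F_i(u)}{u}\quad(u>0)\qquad\text{and}\qquad m_i(k)\coloneqq\sum_{l=k}^\infty\frac1{F_i(l)}\quad(k\in\N),
\]
so that $L_i$ is the \textit{feedback per customer}.

Let $\Delta\coloneqq\{x\in[0,1]^A\colon x_1+\ldots+x_A=1\}$, and let $\Delta^o$ consist of its points with positive coordinates. The urn with initial shares $x\in\Delta^o$ and initial market size $N\in\N$ starts in a rounding $X(0)\in\N^A$ of $Nx$. Any rule with $X(0)/N\to x$ as $N\to\infty$ may be used. For this urn, \textit{strong monopoly} $sMon_i(x,N)$ is the event that agent $i$ wins all but finitely many steps, and \textit{total monopoly} $tMon_i(x,N)$ is the event that $i$ wins every step.

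Agent $i$ satisfies the \textit{monopoly condition} if
\begin{equation}\label{eq: M}
\sum_{k=1}^\infty\frac1{F_i(k)}<\infty.\tag{M}
\end{equation}
Like \cite{GG}, we build on the following classical fact. We recall its proof, which is due to Rubin, see \cite{Davis,Oliveira}.

\begin{theorem}\label{thm: Rubin}
If some agent satisfies \eqref{eq: M}, then $\sum_{i=1}^A\P(sMon_i(x,N))=1$, and $\P(sMon_j(x,N))=0$ for every agent $j$ violating \eqref{eq: M}.
\end{theorem}

\begin{proof}
Let the agents grow independently in continuous time, agent $i$ passing from $k$ to $k+1$ customers after an exponential time of rate $F_i(k)$. By lack of memory, the jump chain is the urn. Let $T_i$ be the sum of all waiting times of agent $i$. Under \eqref{eq: M} it has finite mean. Otherwise it is almost surely infinite, because $\E e^{-T_i}=\prod_{k\ge X_i(0)}(1+1/F_i(k))^{-1}=0$. The finite $T_i$ are independent and have densities, so almost surely a single agent attains $\min_iT_i<\infty$. Before that time, this agent jumps infinitely often and all others finitely often.
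\end{proof}

\subsection{Review of related results}

None of the results in this subsection is used in our proof. For two agents with the same smooth feedback, Mitzenmacher, Oliveira and Spencer \cite{MOS} determine the winning probability when the initial lead is small. Oliveira shows that a lead of order $N$ is rarely lost. For power functions, his result reads as follows.

\begin{theorem}[{\cite[Section 5]{Oliveira}}]\label{thm: Oliveira}
Let $A=2$, $F_1(k)=F_2(k)=k^\gamma$ with $\gamma>1$, and $0<a<b<\frac12$. There is $\kappa>0$ such that, for large $N$ and $X_1(0)=\lceil aN\rceil=N-X_2(0)$, the share of agent $1$ ever exceeds $b$ with probability at most $e^{-N^\kappa}$.
\end{theorem}

Menshikov and Shcherbakov \cite{Menshikov} locate the transition between the two possible winners for powers with different exponents.

Gottfried and Grosskinsky \cite{GG} allow any number of agents with individual feedback functions, which they divide into two types. For the exponential type, they bound the infinite product that gives the probability of total monopoly (Theorem 3.7 and Corollary 3.8 there). For the polynomial type, they show that the explosion times $T_i$ concentrate around their means (Theorem 3.13 and Lemma 3.14). Each argument is followed by a perturbation analysis of the initial shares (Propositions 3.10 and 3.16), and l'Hospital's rule connects the means to the assumptions. Their later paper \cite{GG2} studies the tails of the underlying birth processes.

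Our proof is closer to the martingale methods for urns whose transition probabilities depend only on the shares. In that setting, it is well known that an interval on which the drift has a fixed sign is eventually not crossed against the drift. The idea goes back at least to Hill, Lane and Sudderth \cite{Hill}, see also \cite[Lemma 2.6]{Pemantle}, and Lemma \ref{lem: barrier} below is a quantitative version of it. The drift of the shares also appears in \cite[Section 6]{GG}, where it is assumed to converge and leads to a scaling limit on bounded time intervals.

\subsection{Contributions of this paper}

We prove \cite[Theorem 3.5]{GG} under its original assumptions. The simplifications are the following.
\begin{enumerate}
\item Beyond Theorem \ref{thm: Rubin}, the only probabilistic estimate is Lemma \ref{lem: barrier}. It is the same for both types of feedback, and it replaces the product bounds as well as the concentration of explosion times.
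\item The lemma requires only the sign of $L_i(k)-L_j(l)$. We therefore need no asymptotic ratios of means or variances of explosion times. The assumptions enter through elementary growth bounds and one application of Baire's theorem, which transfers them from single rays to the lattice points of a sector.
\item The winner is found by exclusion, so no transitivity of a winning relation has to be checked.
\end{enumerate}
We retain from \cite{GG} the recursion \eqref{eq: recursion} for the tail sums and the description of the domains by threshold ratios. The total monopoly result \cite[Theorem 3.6]{GG} follows in a few more lines. We do not treat the other parts of \cite{GG}, such as sub-linear feedback and scaling limits. Nor do we optimize the rate of convergence: our error bound $O(1/N)$ is weaker than that of Theorem \ref{thm: Oliveira}.

\section{The monopolist of a large market}\label{sec: monopoly}

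\subsection{Asymptotic attraction domains}

The following notions are taken from \cite{GG}.

\begin{definition}
An agent $i$ satisfying \eqref{eq: M} is of \textit{type P} if $F_i(k)m_i(k)\to\infty$ as $k\to\infty$, and of \textit{type E} if $F_i(k)m_i(k)$ is bounded. The \textit{asymptotic attraction domain} of an arbitrary agent $i$ is
\[
D_i\coloneqq\Big\{x\in\Delta^o\colon\lim_{N\to\infty}\P(sMon_i(x,N))=1\Big\}.
\]
\end{definition}

The domains are disjoint, because the events $sMon_i(x,N)$ are. The assumptions of the theorem concern the sequences
\begin{equation}\label{eq: ratios}
\left(\frac{F_i(x_iN)}{F_j(x_jN)}\right)_{N\in\N},\qquad x\in\Delta^o,\quad i,j\in[A].
\end{equation}

\begin{theorem}[{\cite[Theorem 3.5]{GG}}]\label{thm: domains}
Suppose that some agent satisfies \eqref{eq: M}, that every such agent is of type P or of type E, and that one of the following assumptions holds.
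\begin{enumerate}
\item Some agent is of type E, and none of the sequences \eqref{eq: ratios} has both lower limit $0$ and upper limit $\infty$.
\item No agent is of type E, all sequences \eqref{eq: ratios} converge in $[0,\infty]$, and every agent $i$ of type P satisfies
\begin{equation}\label{eq: linear}
\limsup_{k\to\infty}\frac{F_i(k)m_i(k)}{k}<\infty.
\end{equation}
\end{enumerate}
Let $B$ be the set of agents of type E under Assumption 1, and of type P under Assumption 2. Then $D_i=\emptyset$ for $i\notin B$, in particular if $i$ violates \eqref{eq: M}. For $i\in B$ there are thresholds $r_{ij}\in[0,\infty]$ such that
\begin{equation}\label{eq: sandwich}
\big\{x\in\Delta^o\colon x_i>r_{ij}x_j\ \ \forall j\in B\setminus\{i\}\big\}
\subseteq D_i\subseteq
\big\{x\in\Delta^o\colon x_i\ge r_{ij}x_j\ \ \forall j\in B\setminus\{i\}\big\}.
\end{equation}
Up to their boundaries, the domains are (possibly empty) polytopes, and
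\[
\bigcup_{i=1}^A\overline{D_i}=\Delta.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6]{GG}}]\label{thm: total}
In the situation of Theorem \ref{thm: domains} with Assumption 1, let $x$ be an interior point of $D_i$. Then $\P(tMon_i(x,N))\to1$ as $N\to\infty$.
\end{theorem}

Both theorems are proved in Subsection \ref{subsec: proof}. Before that, we show that the urn rarely crosses certain intervals of ratios, and that such intervals can be found everywhere.

\subsection{Barriers}

In this subsection the feedback functions are arbitrary. From now on, an \textit{interval} is a set $J=(\alpha,\beta)$ with $0<\alpha<\beta<\infty$. A statement about $(k,l)\in\N^2$ holds \textit{eventually on $J$} if there is $n_0$ such that it holds whenever $k/l\in J$ and $k+l\ge n_0$.

\begin{definition}
Let $i\ne j$. An interval $J$ is a \textit{lower barrier} for $(i,j)$ if $L_i(k)\ge L_j(l)$ eventually on $J$, and an \textit{upper barrier} for $(i,j)$ if $L_i(k)\le L_j(l)$ eventually on $J$. A \textit{barrier} is an interval of either kind.
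\end{definition}

\begin{lemma}\label{lem: barrier}
Let $(\alpha,\beta)$ be a lower barrier for $(i,j)$, and put $a\coloneqq\frac{\alpha}{1+\alpha}$ and $b\coloneqq\frac{\beta}{1+\beta}$. If $X_i(0)\ge\beta X_j(0)$ and $X_i(0)+X_j(0)$ is large enough, then
\[
\P\big(X_i(n)\le\alpha X_j(n)\text{ for some }n\big)\le\frac{1}{(b-a)^2\,(X_i(0)+X_j(0))}.
\]
\end{lemma}

\begin{proof}
With $z_+\coloneqq\max\{z,0\}$, define
\[
S_n\coloneqq X_i(n)+X_j(n),\qquad Y_n\coloneqq\frac{X_i(n)}{S_n},\qquad V_n\coloneqq(b-Y_n)_+^2+\frac1{S_n},
\]
and let $\sigma\coloneqq\inf\{n\colon Y_n\le a\}$. We show that $V_{n\wedge\sigma}$ is a supermartingale.

Write $(k,l)=(X_i(n),X_j(n))$ and $S=k+l$. The increment $d\coloneqq Y_{n+1}-Y_n$ equals $\frac{l}{S(S+1)}$ if $i$ wins the next step, $-\frac{k}{S(S+1)}$ if $j$ wins it, and $0$ otherwise. In each case $d^2\le\frac1{S_n}-\frac1{S_{n+1}}$. Together with $(b-Y_n-d)_+^2\le\big((b-Y_n)_+-d\big)^2$, this gives
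\begin{equation}\label{eq: increment}
V_{n+1}-V_n\le-2\,(b-Y_n)_+\,d.
\end{equation}
If $Y_n\ge b$, the right-hand side vanishes. If $a<Y_n<b$, then $k/l\in(\alpha,\beta)$ and $k+l\ge S_0$, so the barrier property yields
\[
\E[d\mid X(n)]=\frac{kl\,\big(L_i(k)-L_j(l)\big)}{S(S+1)\sum_{h=1}^AF_h(X_h(n))}\ge0.
\]
By \eqref{eq: increment}, $V_{n\wedge\sigma}$ is thus a non-negative supermartingale. Since $Y_0\ge b$, we obtain
\[
(b-a)^2\,\P(\sigma\le n)\le\E V_{n\wedge\sigma}\le V_0=\frac1{S_0}\qquad\text{for all }n.\qedhere
\]
\end{proof}

We call agent $j$ \textit{eliminated at} $x\in\Delta^o$ if $\P(sMon_j(x,N))\to0$ as $N\to\infty$.

\begin{corollary}\label{cor: eliminate}
If a lower barrier for $(i,j)$ contains a point smaller than $x_i/x_j$, then $j$ is eliminated at $x$. If an upper barrier for $(i,j)$ contains a point larger than $x_i/x_j$, then $i$ is eliminated at $x$.
\end{corollary}

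\begin{proof}
Shrink the lower barrier to an interval $(\alpha,\beta)$ with $\beta<x_i/x_j$. On $sMon_j(x,N)$ we have $X_i(n)/X_j(n)\to0$, so this event has probability $O(1/N)$ by Lemma \ref{lem: barrier}. The second claim follows from the first, since an upper barrier $(\alpha,\beta)$ for $(i,j)$ gives the lower barrier $(1/\beta,1/\alpha)$ for $(j,i)$.
\end{proof}

\subsection{Existence of barriers}

This subsection is deterministic, and its aim is the following result.

\begin{proposition}\label{prop: dense}
In the situation of Theorem \ref{thm: domains}, let $i\in B$ and $j\ne i$. Then every interval contains a barrier for $(i,j)$.
\end{proposition}

We first record what the types say about growth.

\begin{lemma}\label{lem: growth}
\begin{enumerate}
\item[(a)] If $i$ is of type E, there are $c>0$ and $\theta>1$ with $L_i(k+d)\ge c\,\theta^dL_i(k)$ for all integers $k\ge1$ and $d\ge0$.
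\item[(b)] If $i$ is of type P or violates \eqref{eq: M}, there are no $c>0$ and $\theta>1$ with $L_i(k)\ge c\,\theta^k$ for all large $k\in\N$.
\item[(c)] If $i$ satisfies \eqref{eq: M} and \eqref{eq: linear}, then $(k^{-\delta}L_i(k))_{k\in\N}$ is unbounded for some $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $i$. Under \eqref{eq: M},
\begin{equation}\label{eq: recursion}
\frac{m(k+1)}{m(k)}=1-\frac1{F(k)m(k)}.
\end{equation}

(a) Choose $C>1$ with $F(k)m(k)\le C$ for all $k$, and put $\eta\coloneqq C/(C-1)$. By \eqref{eq: recursion},
\[
F(k+d)\ge\frac1{m(k+d)}\ge\frac{\eta^d}{m(k)}\ge\frac{\eta^d}{C}F(k).
\]
Since $k+d\le(1+d)k$, any $\theta\in(1,\eta)$ will do.

(b) Such a bound implies \eqref{eq: M} and $m(k)=O(\theta^{-k})$. For type P, however, the quotient \eqref{eq: recursion} tends to $1$, so $m(k)^{1/k}\to1$.

(c) If $F(k)m(k)\le Ck$ for all $k$, then \eqref{eq: recursion} gives $m(k)\le m(1)\exp\big(-\sum_{l<k}\frac1{Cl}\big)\le m(1)k^{-1/C}$. A bound $L(k)\le C'k^\delta$ would give $m(k)\ge k^{-\delta}/(C'\delta)$, which is impossible for $0<\delta<1/C$.
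\end{proof}

Next we bring the assumptions on \eqref{eq: ratios} to the lattice. Fix $i\ne j$ and define the continuous functions
\[
Q_n(\rho)\coloneqq L_i\Big(\frac{\rho n}{1+\rho}\Big)\Big/L_j\Big(\frac{n}{1+\rho}\Big),\qquad\rho>0,\quad n\in\N.
\]
Then $(\rho\,Q_n(\rho))_n$ is a subsequence of one of the sequences \eqref{eq: ratios}. Indeed, take $(x_i,x_j)=\frac{(\rho,1)}{1+\rho}$ and $N=n$ if $A=2$, and $(x_i,x_j)=\frac{(\rho,1)}{2(1+\rho)}$ and $N=2n$ if $A\ge3$. Hence $(Q_n(\rho))_n$ is bounded above or bounded away from zero under Assumption 1, and it converges in $[0,\infty]$ under Assumption 2. The following argument is the one behind the Croft--Kingman lemma, see \cite{Kingman,Bingham}.

\begin{lemma}\label{lem: Baire}
Let $\mathcal U$ be a countable family of relatively closed subsets of $(0,\infty)$. Suppose that for each $\rho>0$, some member of $\mathcal U$ contains $Q_n(\rho)$ for all large $n$. Then for every interval $I$ there are an interval $J\subseteq I$ and a set $U\in\mathcal U$ such that $L_i(k)/L_j(l)\in U$ eventually on $J$.
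\end{lemma}

\begin{proof}
The countably many sets $\{\rho\in I\colon Q_n(\rho)\in U\text{ for all }n\ge n_0\}$, with $U\in\mathcal U$ and $n_0\in\N$, are closed in $I$ and cover $I$. By Baire's theorem, one of them contains an interval $J$. Now use $Q_{k+l}(k/l)=L_i(k)/L_j(l)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: dense}]
Let $I$ be an interval.

\textit{Under Assumption 1}, apply Lemma \ref{lem: Baire} with the sets $[1/K,\infty)$ and $(0,K]$, $K\in\N$. We obtain $J=(\alpha,\beta)\subseteq I$ and $U$, and we fix $\alpha<s<t<\beta$.

Suppose that $U=[1/K,\infty)$. If $k/l\in(t,\beta)$ and $k+l$ is large, then $k'\coloneqq\lfloor sl\rfloor$ satisfies $k'/l\in J$, and $k-k'\ge(t-s)l$ is large. Lemma \ref{lem: growth}(a) and the choice of $J$ give
\[
L_i(k)\ge KL_i(k')\ge L_j(l),
\]
so $(t,\beta)$ is a lower barrier. If $U=(0,K]$, take $k/l\in(\alpha,s)$ and $k'\coloneqq\lceil tl\rceil$ instead. In the same way $L_i(k)\le L_i(k')/K\le L_j(l)$, so $(\alpha,s)$ is an upper barrier.

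\textit{Under Assumption 2}, suppose that $I$ contains no barrier. Fix two points $\alpha<\beta$ of $I$, take $\delta$ from Lemma \ref{lem: growth}(c), and put $K\coloneqq(\beta/\alpha)^{\delta/2}>1$. A positive sequence that converges in $[0,\infty]$ eventually stays in one of the sets
\[
(0,1],\qquad[1,\infty),\qquad[1/K,K].
\]
Apply Lemma \ref{lem: Baire} with these sets to $I\cap(0,\alpha)$ and to $I\cap(\beta,\infty)$. The first two sets would produce a barrier. So there are $s<\alpha$ and $t>\beta$ such that $1/K\le L_i(k)/L_j(l)\le K$ eventually on an interval around $s$ and eventually on an interval around $t$.

For large $k$, put $l\coloneqq\lfloor k/t\rfloor$ and $k'\coloneqq\lfloor sl\rfloor$. Then $1\le k'\le(\alpha/\beta)k<k$, while $k/l\to t$ and $k'/l\to s$ as $k\to\infty$. For all large $k$ we conclude that
\[
L_i(k)\le KL_j(l)\le K^2L_i(k')\le(k/k')^\delta L_i(k').
\]
Thus, from some index on, each term of the sequence $k^{-\delta}L_i(k)$ is bounded by an earlier term. The sequence is therefore bounded, contrary to Lemma \ref{lem: growth}(c).
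\end{proof}

\subsection{Proof of Theorem \ref{thm: domains} and Theorem \ref{thm: total}}\label{subsec: proof}

\begin{proof}[Proof of Theorem \ref{thm: domains}]
\textit{1. Agents outside $B$ are eliminated at every $x$.} Under Assumption 2 these agents violate \eqref{eq: M}, and Theorem \ref{thm: Rubin} applies. Under Assumption 1, let $j\notin B$ and pick $i\in B$. If an upper barrier for $(i,j)$ contained a point $s$, then $L_j(l)\ge L_i(\lfloor sl\rfloor)$ for all large $l$. The right-hand side grows at least exponentially by Lemma \ref{lem: growth}(a), contradicting Lemma \ref{lem: growth}(b) for $j$. By Proposition \ref{prop: dense}, every interval therefore contains a lower barrier for $(i,j)$, and Corollary \ref{cor: eliminate} eliminates $j$. In particular, $D_j=\emptyset$ for $j\notin B$.

\textit{2. Thresholds.} For distinct $i,j\in B$ define
\begin{equation}\label{eq: threshold}
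r_{ij}\coloneqq\inf\{\rho\colon\rho\text{ lies in a lower barrier for }(i,j)\},\qquad\inf\emptyset=\infty.
\end{equation}
If $x_i/x_j>r_{ij}$, then $j$ is eliminated at $x$ by Corollary \ref{cor: eliminate}. If $x_i/x_j<r_{ij}$, Proposition \ref{prop: dense} provides a barrier between these two values. By \eqref{eq: threshold} it is an upper barrier, so $i$ is eliminated at $x$. By Theorem \ref{thm: Rubin}, we have $x\in D_i$ if and only if all agents other than $i$ are eliminated at $x$. This proves \eqref{eq: sandwich}.

\textit{3. Dissection.} Let $x\in\Delta^o$ avoid the finitely many hyperplanes $x_i=r_{ij}x_j$ with $0<r_{ij}<\infty$. By Steps 1 and 2, at least one of any two agents is eliminated at $x$. So at most one agent is not eliminated, and $x$ lies in some $D_i$. Such points are dense in $\Delta$, whence $\bigcup_i\overline{D_i}=\Delta$.

Finally, fix $i\in B$. If some $r_{ij}$ is infinite, then $D_i=\emptyset$. Otherwise, the left-hand set in \eqref{eq: sandwich} contains all points of $\Delta^o$ near $e^{(i)}$. It is then the non-empty interior of the convex polytope $\{x\in\Delta\colon x_i\ge r_{ij}x_j\ \forall j\in B\setminus\{i\}\}$. By \eqref{eq: sandwich}, this polytope equals $\overline{D_i}$ and differs from $D_i$ only in boundary points.
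\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: total}]
We have $i\in B$, and $x_i>r_{ij}x_j$ for all $j\in B\setminus\{i\}$ since $x$ is an interior point. Together with Step 1 above, this shows that for every $j\ne i$ some lower barrier for $(i,j)$ contains a point $s<x_i/x_j$. By Lemma \ref{lem: growth}(a), as $N\to\infty$,
\[
L_j(X_j(0))\le L_i(\lfloor sX_j(0)\rfloor)=o\big(L_i(X_i(0))\big),\qquad\text{hence}\qquad F_j(X_j(0))=o\big(F_i(X_i(0))\big).
\]
Summing over the first step that agent $i$ loses, and using that $F_im_i$ is bounded, we get
\[
1-\P(tMon_i(x,N))\le\sum_{n=0}^\infty\sum_{j\ne i}\frac{F_j(X_j(0))}{F_i(X_i(0)+n)}=m_i(X_i(0))\sum_{j\ne i}F_j(X_j(0))\xrightarrow{N\to\infty}0.\qedhere
\]
\end{proof}

Formula \eqref{eq: threshold} allows the domains to be read off from the feedback per customer.

\begin{example}
For $F_i(k)=\lambda_ik^\gamma$ with $\lambda_i>0$ and $\gamma>1$, we have $L_i(k)/L_j(l)=(\lambda_i/\lambda_j)(k/l)^{\gamma-1}$, so $r_{ij}=(\lambda_j/\lambda_i)^{1/(\gamma-1)}$. For $F_i(k)=\lambda_ie^{\gamma_ik}$ with $\lambda_i,\gamma_i>0$, we get $r_{ij}=\gamma_j/\gamma_i$. Both agree with \cite[Examples 3.9 and 3.15]{GG}.
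\end{example}

Steps 2 and 3 of the proof of Theorem \ref{thm: domains} do not refer to the types, so they also prove the following.

\begin{corollary}\label{cor: general}
Let the feedback functions be arbitrary, and let $B\ne\emptyset$ be the set of agents satisfying \eqref{eq: M}. If every interval contains a barrier for $(i,j)$ whenever $i,j\in B$ are distinct, then the conclusions of Theorem \ref{thm: domains} hold.
\end{corollary}

\begin{example}
Let $A=2$, and for $k\ge2$ let $F_1(k)=k(\log k)^2$ and $F_2(k)=k(\log k)^2+k\log k$. Both agents are of type P, but \eqref{eq: linear} fails. Moreover, the ratio of their mean explosion times tends to one for all initial shares, so it does not identify the winner. On the other hand, for $k,l\ge2$,
\[
L_1(k)-L_2(l)=\Big(2\log\frac kl-1\Big)\log l+\Big(\log\frac kl\Big)^2.
\]
Hence $(\alpha,\beta)$ is a lower barrier for $(1,2)$ if $\alpha>\sqrt e$, and an upper barrier if $\beta<\sqrt e$, so Corollary \ref{cor: general} applies. With probability tending to one, the monopolist is agent $1$ if $x_1>\sqrt e\,x_2$ and agent $2$ if $x_1<\sqrt e\,x_2$. The dissection is asymmetric although $F_1(k)/F_2(k)\to1$.
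\end{example}

\end{document}
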